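\documentclass[oneside]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

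\title[Symplectic birational groups of $OG10$ type and $\Co_3$]{A Mukai-type theorem for symplectic birational transformations of IHS manifolds of $OG10$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite group acts faithfully by symplectic birational transformations on an irreducible holomorphic symplectic (IHS) manifold of $OG10$ type, trivially on the discriminant group, if and only if it is isomorphic to a subgroup of the Conway group $\Co_3$ fixing a plane in the $23$-dimensional representation. Without the condition on the discriminant group, we prove a necessary and sufficient criterion up to a normal $2$-subgroup. The only further groups it involves are certain subgroups of $\PSU_6(2).2$. The proofs are not computer aided, and they are independent of the enumeration of $375$ groups by Marquand and Muller.
\end{abstract}
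\maketitle

\section{Introduction}

By a theorem of Mukai \cite{Muk}, a finite group acts faithfully and symplectically on a $K3$ surface exactly when it embeds into $M_{23}$ with at least five orbits on $24$ points. Kond\=o \cite{Kon} explained this through Niemeier lattices. Following Gaberdiel, Hohenegger and Volpato \cite{GHV}, the Leech lattice has been used in the same way for derived autoequivalences of $K3$ surfaces \cite{Huy}, for irreducible holomorphic symplectic (IHS) manifolds of $K3^{[n]}$ type \cite{Mon,HM19,FWZ}, and for cubic fourfolds \cite{LZ}.

Manifolds of $OG10$ type have no nontrivial symplectic automorphisms of finite order \cite{GGOV}, so for them the question concerns the group $\Bir_s(X)$ of symplectic birational transformations. Marquand and Muller classified the involutions \cite{MMinv}. They then proved that every finite subgroup acts on $H^2(X,\bZ)$, up to conjugacy, as a subgroup of one of $375$ groups \cite{MM}. These groups were found by computer and are stored in a dataset. To our knowledge, no counterpart of Mukai's criterion has been given for them. The usual method does not apply directly: some coinvariant lattices do not embed primitively into the Leech lattice, and many of the groups act nontrivially on the discriminant group of $H^2(X,\bZ)$. In this paper we give such a criterion.

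Let $\bL$ be the positive definite Leech lattice and $\Co_0=O(\bL)$. The stabiliser of a vector $v$ of norm $6$ is the group $\Co_3$, which acts on $V_{23}:=v^\perp\otimes\bR$. The pointwise stabiliser of a sublattice $A\cong A_2(2)$ is $\PSU_6(2)$. We denote by $\PSU_6(2).2$ the group of isometries of $\bL$ which preserve $A$ and fix a given minimal vector of $A$. These two groups act on $V_{22}:=A^\perp\otimes\bR$. We say that a finite group is
\begin{itemize}
\item of \textbf{type I} if it is isomorphic to a subgroup of $\Co_3$ fixing a plane of $V_{23}$ pointwise;
\item of \textbf{type II} if it is isomorphic to a subgroup of $\PSU_6(2)$ preserving a line of $V_{22}$;
\item of \textbf{type III} if it is isomorphic to a subgroup of $\PSU_6(2).2$ acting by scalars on a plane of $V_{22}$.
\end{itemize}
As in \cite{MM}, an action is called \textbf{stable} if it is trivial on the discriminant group. Our first result is that $\Co_3$ plays the role of $M_{23}$.

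\begin{theorem*}[Theorem \ref{thm:stable}]
A finite group $G$ has a faithful stable action by symplectic birational transformations on some IHS manifold $X$ of $OG10$ type if and only if $G$ is of type I. For any such action, the embedding into $\Co_3$ can be chosen so that $H^2(X,\bR)\cong\bR\oplus V_{23}$, up to a twist by a character $G\to\{\pm1\}$.
\end{theorem*}

Our second result covers all symplectic actions, stable or not.

\begin{theorem*}[Theorem \ref{thm:general}]
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item there are an IHS manifold $X$ of $OG10$ type and a homomorphism $G\to\Bir_s(X)$ whose kernel is a $2$-group;
\item the quotient of $G$ by some normal $2$-subgroup is of type I, II or III.
\end{enumerate}
In particular, a finite group without nontrivial normal $2$-subgroups embeds into some $\Bir_s(X)$ if and only if it is of type I, II or III.
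\end{theorem*}

The first theorem also determines the finite perfect groups of birational transformations, with no symplectic assumption (Corollary \ref{cor:perfect}).

The proofs have three steps. Firstly, we transfer a stable action to the even unimodular lattice $\bB$ of signature $(25,1)$, and from there to $\bL$ by the chamber argument of \cite{GHV}. We do not need the coinvariant lattice to remain primitive in $\bL$, which is the delicate point in \cite{MM,Zhe}. We only keep track of one invariant vector of norm $2$ modulo $4$, and we show that it leads to $\Co_3$.

Secondly, we go back from $\Co_3$ to the $OG10$ lattice. The only obstruction is $3$-adic, and we deal with it using the deep hole of type $A_2^{12}$.

Lastly, we transfer a nonstable action to $\bB$ in such a way that the group acts by signs on a copy of $A_2(2)$. This can create roots. We determine them, and the possible configurations give the three types.

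\begin{remark}
Our statements concern groups up to isomorphism, and they do not recover the count of conjugacy classes in \cite{MM}. They also fall short of a criterion for faithful actions in one case, namely nonstable actions of groups having a nontrivial normal $2$-subgroup. Such groups embed into $\Co_0$ (Proposition \ref{prop:co0}), but the $2$-subgroups cannot simply be deleted from the second theorem (Example \ref{ex:two}).
\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects what we need on lattices. In Section \ref{sec:torelli} we recall the consequence of the Torelli theorem which translates the problem into lattice theory. We treat stable actions in Section \ref{sec:stable} and general actions in Section \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

In \S\ref{ss:lattices} we describe two ways of modifying a lattice. In \S\ref{ss:leech} and \S\ref{ss:borcherds} we recall classical facts on the lattices $\bL$ and $\bB$.

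\subsection{Lattices and their modifications}\label{ss:lattices}
Lattices are even and nondegenerate, and the norm of $x$ is $x^2=x.x$. In contrast with \cite{MM}, root lattices and $\bL$ are \textbf{positive definite}. A \textbf{short root} is a vector of norm $2$, and $U$ is the hyperbolic plane. If a finite group $G$ acts on $L$, we write $L^G$ for the invariant lattice and $L_G=(L^G)^\perp$ for the coinvariant lattice, and we put $L_g=L_{\langle g\rangle}$. For a character $\epsilon\colon G\to\{\pm1\}$, the \textbf{twist} by $\epsilon$ is the action $g\mapsto\epsilon(g)g$. Its invariant lattice is denoted by $L^\epsilon$.

Throughout, $A$ denotes a copy of $A_2(2)$. Rescaling $A_2\otimes\bZ_p$ by the norm of a unit of $\bZ[\zeta_3]\otimes\bZ_p$ does not change its isometry class. Hence
\begin{equation}\label{eq:A2}
A_2(-1)\otimes\bZ_p\cong A_2\otimes\bZ_p\quad(p\neq3),\qquad A_2(-1)\otimes\bZ_p\cong A\otimes\bZ_p\quad(p\neq2).
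\end{equation}

\begin{lemma}\label{lem:signature}
Let $L$ be a unimodular lattice, let $C\subseteq L$ be a primitive sublattice, and let $N=C^\perp$ have signature $(s,t)$. Let $s',t'\geq0$ satisfy $s'+t'=s+t$ and $t'\equiv t\bmod4$. Let $M$ be a lattice, possibly zero, which embeds into $\bR^{s',t'}$, and suppose that embeddings $j_p\colon M\to N\otimes\bZ_p$ are given for all primes $p$.

Then there are a unimodular lattice $L'\supseteq C\oplus M$, in which $C^\perp$ has signature $(s',t')$, and isometries $\phi_p\colon L\otimes\bZ_p\to L'\otimes\bZ_p$ restricting to the identity on $C$, such that $\phi_pj_p$ is the inclusion of $M$ for $p=2,3$.
\end{lemma}

\begin{proof}
Changing $t$ by a multiple of $4$ changes neither the sign of the determinant nor the real Hasse invariant. So there is a rational quadratic space $V$ of signature $(s',t')$ with $V\otimes\bQ_p\cong N\otimes\bQ_p$ for all $p$ \cite[72:1]{OM}. By the Hasse--Minkowski theorem we may assume $M\subseteq V$. Choose a lattice $N_0\supseteq M$ of full rank in $V$.

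For $p\nmid6\det(N)\det(N_0)$, choose an isometry $\phi_p\colon N\otimes\bZ_p\to N_0\otimes\bZ_p$. For the other primes, Witt's theorem gives $\phi_p\colon N\otimes\bQ_p\to V\otimes\bQ_p$ such that $\phi_pj_p$ is the inclusion. Extend each $\phi_p$ by the identity on $C$. The lattices $\phi_p(L\otimes\bZ_p)$ agree with $(C\oplus N_0)\otimes\bZ_p$ for almost all $p$, so they are the completions of a lattice $L'$.
\end{proof}

In particular $C$ is primitive in $L'$, and a group acting on $L$ and trivially on $N$ also acts on $L'$, with the same coinvariant lattice.

An even $\bZ_2$-lattice is \textbf{maximal} if it has no proper even overlattice. This depends only on the discriminant form.

\begin{lemma}\label{lem:maximal}
A maximal $\bZ_2$-lattice of rank at least $5$ contains every even $\bZ_2$-lattice of rank $2$.
\end{lemma}

\begin{proof}A quadratic space of dimension at least $5$ over $\bQ_2$ represents every binary space, and all maximal lattices on a given space are isometric \cite[63:21, 91:2]{OM}.
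\end{proof}

The second modification is Kneser's. Let $L$ have odd determinant, and let $N\subseteq L$ be a primitive sublattice such that $N\otimes\bZ_2$ is not maximal. There is $f\in N^\vee\setminus N$ with $2f\in N$ and $f^2\in2\bZ$. We call
\[L'=\{x\in L\mid x.f\in\bZ\}+\bZ f\]
a \textbf{neighbour of $L$ along $N$}. It contains $N+\bZ f$, and it has the same determinant and the same completions at odd primes as $L$. An isometry of $L\otimes\bZ_2$ fixing $N$ pointwise preserves $L'\otimes\bZ_2$. Moreover,
\begin{equation}\label{eq:neighbour}
L'_g=L_g\quad\text{if $g\in O(L)$ has odd order and fixes $N$ pointwise.}
\end{equation}
Indeed, $L_g$ is a sublattice of $L'_g$ whose index is a power of $2$, while $L_g\otimes\bZ_2$ is an orthogonal summand of $L\otimes\bZ_2$ and hence unimodular.

\subsection{Leech lattice}\label{ss:leech}
We use the following facts, for which we refer to \cite[Chapters 10, 12 and 23--25]{CS} and \cite{Atlas}.

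\begin{enumerate}
\item[(L1)] The group $\Co_0$ is transitive on vectors of norm $6$, and on pairs consisting of a copy of $A$ in $\bL$ and a minimal vector of that copy. An element of order $5$ has invariant lattice of rank at most $8$.
\item[(L2)] The vectors of norm at most $8$ in a nonzero class of $\bL/2\bL$ form either one pair $\pm v$ of norm $4$ or $6$, or a \textbf{frame} of $24$ mutually orthogonal pairs $\pm e_i$ of norm $8$. The stabiliser of a frame is $2^{12}{:}M_{24}$.
\item[(L3)] Given a frame, the \textbf{coordinates} $x_i:=x.e_i$ of $x\in\bL$ all have the same parity, and $8x^2=\sum x_i^2$. If they are even, then $\{i\mid x_i\equiv2\bmod4\}$ is a word of the binary Golay code. For integers $m_i$, the vector $\frac12\sum m_ie_i$ lies in $\bL$ if and only if $\sum m_i$ is even. The vectors supported on an octad form a copy of $E_8(2)$.
\item[(L4)] The covering radius of $\bL$ is $\sqrt2$. If a coset of $\bL$ in $\bL\otimes\bR$ has minimal norm $2$, then its minimal vectors form a union of affine Dynkin diagrams of total rank $24$. If these are twelve triangles $\widetilde A_2$, the stabiliser of the coset in $\Co_0$ permutes them as $M_{12}$, with kernel $3^6{:}2$. A nontrivial element of $3^6$ rotates at least six triangles, and an element of the kernel outside $3^6$ reflects every triangle.
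\end{enumerate}
Recall also that five points lie in a unique octad, that two Golay words meet in an even number of points, and that distinct octads meet in at most four points.

\subsection{Borcherds lattice}\label{ss:borcherds}
Let $\bB=\bL\oplus U$, the unique unimodular lattice of signature $(25,1)$. The hyperplanes orthogonal to the short roots cut the set of vectors of negative norm into chambers. By Conway's theorem \cite[Chapter 27]{CS}, a chamber $D$ determines a primitive isotropic vector $w$, its \textbf{Weyl vector}. It is fixed by the stabiliser $\Aut(D)$, it satisfies $w.r=\pm1$ for every root $r$ defining a wall of $D$, and $w^\perp/\bZ w\cong\bL$. If $W$ is the Weyl group, then $O(\bB)=\{\pm1\}\times(W\rtimes\Aut(D))$, so we obtain a homomorphism
\[\pi_D\colon O(\bB)\to\Aut(D)\to\Co_0.\]
The next lemma is the argument of \cite[Appendix B]{GHV}.

\begin{lemma}\label{lem:chamber}
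Let $G\leq O(\bB)$ be finite. If $\bB_G$ is positive definite without short roots, then $G$ preserves a chamber. If $G$ preserves a chamber $D$, then $\pi_D$ is injective on $G$, the lattice $\bB_G$ embeds equivariantly into $\bL$, and $\bB\otimes\bQ\cong(\bL\otimes\bQ)\oplus\bQ^2$ as representations.
\end{lemma}

\begin{proof}
In the first case no root is orthogonal to $\bB^G$, so $\bB^G\otimes\bR$ meets a chamber. If $G$ preserves $D$, then it fixes $w$, so $\bB_G\subseteq w^\perp$. The filtration $\bZ w\subseteq w^\perp\subseteq\bB$ gives the isomorphism of representations, and injectivity follows.
\end{proof}

\section{Symplectic birational transformations and the $OG10$ lattice}\label{sec:torelli}

In this section we recall the only geometric input of the paper. Let $X$ be an IHS manifold of $OG10$ type. With the negative of the Beauville--Bogomolov--Fujiki form, $H^2(X,\bZ)$ is isometric to
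\[\Lambda:=U^3\oplus E_8^2\oplus A_2,\]
which has signature $(21,3)$ \cite{Rap}. The action of $\Bir(X)$ on it is faithful \cite{MW}. A group acting on $\Lambda$ acts on $\Lambda^\vee/\Lambda\cong\bZ/3\bZ$ by a character $\chi$ with values $\pm1$, and it is stable when $\chi=1$. A \textbf{long root} is a vector $\sigma\in\Lambda$ with $\sigma^2=6$ and $\sigma.\Lambda\subseteq3\bZ$. A \textbf{root} of $\Lambda$ is a short or a long root, and a root of $\bB$ is a short root.

\begin{theorem}[{\cite[Theorem 2.2]{GGOV}}]\label{thm:torelli}
A finite group $G\leq O(\Lambda)$ is induced by a group of symplectic birational transformations of an IHS manifold of $OG10$ type if and only if $\Lambda_G$ is positive definite and contains no root of $\Lambda$.
\end{theorem}

For stable groups the long roots can be ignored, as observed in \cite[\S4.1]{MM} following \cite{LZ}.

\begin{lemma}\label{lem:long}
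If $G\leq O(\Lambda)$ is finite and stable, and $\Lambda_G$ is positive definite without short roots, then $\Lambda_G$ contains no long root.
\end{lemma}

\begin{proof}
If $\sigma\in\Lambda_G$ is a long root and $g\sigma\neq\sigma$, then $(g\sigma-\sigma)/3$ is a nonzero vector of $\Lambda_G$ of norm at most $24/9<4$.
\end{proof}

Let $\bM$ be the unimodular lattice of signature $(21,5)$. It contains $\Lambda\oplus A_2(-1)$ with index $3$. A pair of isometries of the summands extends to $\bM$ if and only if both act by the same sign on the discriminant groups. The lattice $\Lambda$ is determined by its signature and discriminant form, so the orthogonal complement of any copy of $A_2(-1)$ in $\bM$ is isometric to $\Lambda$ \cite[Corollaries 1.5.2 and 1.13.3]{Nik}.

\section{Stable symplectic groups and the group $\Co_3$}\label{sec:stable}

In this section we prove the following.

\begin{theorem}\label{thm:stable}
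A finite group $G$ has a faithful stable action by symplectic birational transformations on some IHS manifold $X$ of $OG10$ type if and only if $G$ is of type I. For any such action, the embedding into $\Co_3$ can be chosen so that $H^2(X,\bR)\cong\bR\oplus V_{23}$, up to a twist by a character $G\to\{\pm1\}$.
\end{theorem}

The two implications rest on properties of invariant sublattices of $\bL$ at the primes $2$ and $3$, which we establish in \S\ref{ss:two} and \S\ref{ss:three}. We combine them in \S\ref{ss:stableresults}.

\subsection{Invariant lattices at the prime 2}\label{ss:two}
The use of (L2) to study invariant lattices goes back to Curtis \cite{Cur}; see also \cite[\S3]{HM16}. Fu, Wang and Zheng \cite[\S3]{FWZ} use it to find a vector of norm $6$ in $\bL^G$ when some inner product on $\bL^G$ is odd. We also need the case where all inner products are even.

\begin{lemma}\label{lem:six}
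Let $G\leq\Co_0$. Suppose that $T=\bL^G$ has rank at least $3$ and contains a vector of norm $2$ modulo $4$. Then there is a character $\epsilon\colon G\to\{\pm1\}$ such that $\bL^\epsilon$ has rank at least $3$ and contains a vector of norm $6$.
\end{lemma}

\begin{proof}
Suppose that there is no such character. Call a vector \emph{odd} if its norm is $2$ modulo $4$.

\emph{Step 1: linked pairs.} Let $x\in T$ be odd. By (L2), the class $x+2\bL$ contains a unique pair $\pm v$ of norm $6$; we call $v$ a \emph{partner} of $x$. Then $v\in\bL^\epsilon$ for some $\epsilon$, and $\rk\bL^\epsilon\leq2$ by assumption. Thus $\epsilon\neq1$, so $v\perp T$ and $x.T\subseteq2\bZ$. For $t\in T$, exactly one of $t$ and $x+t$ is therefore odd, and $T/2T$ has at least four odd classes.

If $x,x'\in T$ are odd with partners $v,v'$, then $(x+v)/2$ and $(x'+v')/2$ lie in $\bL$. This gives
\begin{equation}\label{eq:congruences}
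x^2\equiv2\bmod8,\qquad x.x'\equiv v.v'\bmod4.
\end{equation}
Call $x,x'$ \emph{linked} if they are distinct modulo $2T$ and $x.x'\equiv2\bmod4$. Linked pairs exist, since otherwise the sum of three odd vectors from distinct classes would have norm $6$ modulo $8$.

\emph{Step 2: the frame of a linked pair.} Let $x,x'$ be linked. We can choose the partners with $v.v'=-2$. They then lie in the same $\bL^\epsilon$, which they span over $\bQ$. The vector $e_0=v+v'$ has norm $8$, and $G$ preserves its frame. The coordinate $v_0$ equals $4$, so by (L3)
\[v=\tfrac12e_0+\tfrac14\sum_{i\in O}\pm e_i\]
for an octad $O$ not containing $0$. The group $G$ preserves $O$, which is the support of $v-v'$. The projection of $v-v'$ to any orbit lies in $\bL^\epsilon\otimes\bQ$, so $G$ is transitive on $O$.

Put $y=(x-v)/2\in\bL$. As $x_0=0$, we have $y_0=-2$, so all coordinates of $y$ are even. Hence we can choose the signs of the $e_i$ with $i\in O$ so that $x_i\equiv2\bmod8$. Then $G$ permutes these $e_i$, and it fixes the vector $o=\frac14\sum_{i\in O}e_i$ of norm $4$. Since $o\perp v$, the set $S=\{i\in O\mid v_i=-2\}$ has four elements. By (L3), $o+\frac12e_0=v+\frac12\sum_{i\in S}e_i$ lies in $\bL$, and so does $o+\frac12e_j$ for every $j$. We draw three conclusions.

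(a) \emph{No $e_j$ is invariant.} Otherwise $j\notin O$, and $o+\frac12e_j\in T$ has norm $6$.

(b) \emph{No vector $t\in T$ has norm $8$.} Otherwise \eqref{eq:congruences} applied to $x+t$ gives $x.t\equiv0\bmod4$. So $x$ and $x+t$ are linked, and $t$ belongs to their frame. This contradicts (a) for that pair.

(c) Let $S\cup\{0\}\cup J$ be the octad containing $S\cup\{0\}$, where $|J|=3$. \emph{The set $J$ is invariant, and $G$ fixes no index in $J$.} Indeed, $G$ preserves the partition $\{S,O\setminus S\}$, and replacing $S$ by $O\setminus S$ does not change $J$. The Golay word $\{i\mid y_i\equiv2\bmod4\}$ contains $S\cup\{0\}$, so it meets $J$ in one or three points. This intersection is the invariant set $\{j\in J\mid x_j\equiv4\bmod8\}$. If $G$ fixed an index in $J$, it would therefore fix one with $x_j\neq0$, and hence it would fix $e_j$.

\emph{Step 3: a third class.} Let $x''\in T$ be odd and distinct from $x,x'$ modulo $2T$, with partner $v''$. The integral solutions of $a^2+8b^2=48$ are $(\pm4,\pm2)$, so $\pm v,\pm v'$ are the only vectors of norm $6$ in $\bL^\epsilon$. Thus $v''$ belongs to another character and is orthogonal to $v$ and $v'$. By \eqref{eq:congruences}, the vectors $x''$ and $x''+x+x'$ are linked. They define the same frame as $x,x'$. Step 2 attaches to them an orbit $O'$ and an invariant vector $o'$.

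If $O'\neq O$, these orbits are disjoint and $o+o'\in T$ has norm $8$, against (b). So $O'=O$. As $v''$ is orthogonal to $o$ and to $v-v'$, the set $S'=\{i\in O\mid v''_i=-2\}$ has four elements and $|S\cap S'|=2$. Let $S'\cup\{0\}\cup J'$ be the octad containing $S'\cup\{0\}$. The set $J'$ is invariant, for the same reason as $J$. Two distinct octads with three common points have exactly four, so $|J\cap J'|=1$. This contradicts (c).
\end{proof}

\begin{proposition}\label{prop:typeI}
Let $G\leq O(\bB)$ be finite, with $\bB_G$ positive definite and without roots. If $\rk\bB^G\geq5$ and $\bB^G\otimes\bZ_2$ contains $A_2\otimes\bZ_2$, then $G$ is of type I.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chamber}, $G$ fixes a Weyl vector $w$ and acts faithfully on $\bL=w^\perp/\bZ w$, with $\rk\bL^G\geq3$. Some primitive vector of $A_2\otimes\bZ_2$ is orthogonal to $w$, and every primitive vector of $A_2\otimes\bZ_2$ has norm $2$ modulo $4$. So $\bL^G\otimes\bZ_2$, and hence $\bL^G$, contains a vector of such a norm. Twist by the character of Lemma \ref{lem:six}. The twisted action is faithful because no element of $G$ acts as $-1$ on $\bL$. It fixes a lattice of rank at least $3$ containing a vector of norm $6$.
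\end{proof}

\subsection{Invariant lattices at the prime 3}\label{ss:three}
Call an integer \textbf{good} if it is $1$ modulo $3$ or $3$ modulo $9$.

\begin{lemma}\label{lem:three}
Let $G\leq\Co_0$. Suppose that $T=\bL^G$ has rank at least $3$ and contains no vector of good norm. Then $G$ is isomorphic to a subgroup of $M_{12}$ preserving a set of three points.
\end{lemma}

\begin{proof}
\emph{Step 1: a deep hole.} A quadratic form over $\mathbb F_3$ which does not represent $1$ has rank at most $1$. We apply this to $x^2$ on $T/3T$, whose radical thus has dimension at least $2$ and contains all isotropic vectors. We then apply it to $x^2/3$ on this radical. We obtain $z\in T\setminus3T$ with $9\mid z^2$. If $T$ contains a copy of $A_2(3)$, we take for $z$ a vector of norm $18$ in that copy. In any case $z$ lies in the radical, so every vector of $z+3T$ has norm divisible by $9$.

Let $n$ be the minimal norm in $z+3\bL$. By (L4), $n\in\{6,12,18\}$. The difference of two minimal vectors is three times a vector of $\bL$. So if $n<18$, there is either a single minimal vector, or there are three, of norm $12$ and with sum zero. None of them is invariant, because $9\nmid n$. Hence there are three, permuted transitively, and each of them, say $r$, is orthogonal to $T$. Then $(z-r)^2=z^2+12$ is not divisible by $9$, which is absurd. Thus $n=18$, and (L4) applies to $z/3+\bL$.

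Two minimal vectors $\rho,\rho'$ of this coset are never opposite. If $\rho.\rho'=-1$, then $-\rho-\rho'$ is another one. So the diagram consists of twelve triangles. An integral combination of the vertices lies in $\bL$ whenever the sum of its coefficients is divisible by $3$.

\emph{Step 2: blocks.} Call an orbit of triangles a \emph{block} if the stabiliser of one of its triangles fixes a vertex of that triangle, and a \emph{double block} if it fixes all three. A double block contributes $2$ to $\rk T$, any other block contributes $1$, and the remaining orbits contribute $0$. For a block of size $k$, the orbit of a fixed vertex has an invariant sum $s$ of norm $2k$. A double block gives two such sums $s,s'$, which span $A_2(k)$. The absence of good norms has the following consequences.

(a) \emph{There is no block of size $6$, and no double block of size $k\equiv2\bmod3$.} In these cases $s$, respectively $s-s'$, lies in $T$ and has norm $3$ modulo $9$.

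(b) \emph{There is at most one block which either has size $3$, or is double of size $1$ modulo $3$.} Each such block gives a vector of $T$ of norm $6$ modulo $9$, and the sum of two would have good norm.

(c) \emph{At most two blocks have size prime to $3$, and if there are two, both sizes are $2$ modulo $3$.} Let $s,t$ come from blocks of sizes $k,l$. If $k\equiv l\equiv1$, then $s-t\in T$ has norm $1$ modulo $3$. If $k\equiv1$ and $l\equiv2$, the vectors $s+mt\in T$ with $m=1,-2,4$ have norms $0,3,6$ modulo $9$, in some order. Three blocks of sizes $2$ modulo $3$ are excluded in the same way, by merging two of them.

\emph{Step 3: conclusion.} There is no double block of size $3$. Otherwise $T\supseteq A_2(3)$, and by the choice of $z$, three vectors of $T$ of norm $18$ are congruent to $z$ modulo $3T$ and have sum zero. They give a double block of size $1$, against (b).

Suppose that there is no block of size $9$. Since $\rk T\geq3$, there is none of size $12$ either. Then (a)--(c) leave only three blocks, of sizes $(3,2,2)$ or $(3,2,5)$. An element of $G$ of order $3$ would preserve at least four triangles, and so be trivial in $M_{12}$. It could rotate only the at most five triangles outside the blocks, against (L4). So $3\nmid|G|$, and $T\otimes\bZ_3$ is an orthogonal summand of $\bL\otimes\bZ_3$. This is impossible, since $T/3T$ has a nonzero radical.

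Hence there is a block of size $9$. By (c), the other three triangles contain at most one block, so some block is double. Thus no element of $G$ reflects every triangle, and none rotates six of them. By (L4), $G$ embeds into $M_{12}$, and it preserves the complement of the block of size $9$.
\end{proof}

\subsection{Results and comments}\label{ss:stableresults}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $G\leq\Bir_s(X)$ be finite and stable. By Theorem \ref{thm:torelli}, $C=\Lambda_G$ is positive definite without roots. Extend the action to $\bM$ by the identity on $A_2(-1)$. The lattice $\bM^G$ has signature $(s,5)$ for some $s\geq0$. Lemma \ref{lem:signature}, with $t'=1$ and $M=0$, gives an action on $\bB$ with $\bB_G=C$ and $\bB^G\otimes\bZ_2\cong\bM^G\otimes\bZ_2$. By \eqref{eq:A2} and Proposition \ref{prop:typeI}, $G$ is of type I. Before the twist in that proposition, $\bL\otimes\bQ\cong\Lambda\otimes\bQ$ as representations, by Lemma \ref{lem:chamber}.

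Conversely, let $G\leq\Co_0$ be such that $T=\bL^G$ has rank at least $3$ and contains a vector $v$ of norm $6$. We may assume that $T$ contains a vector of good norm. Indeed, otherwise Lemma \ref{lem:three} gives another embedding $G\leq M_{12}\leq M_{24}\leq\Co_0$, for which $G$ permutes the standard frame and preserves disjoint sets of $3$, $9$ and $12$ indices. The new invariant lattice has rank at least $3$. It contains the vector with coordinates $(-3^3,1^{21})$, of norm $6$, and a sum of $15$ frame vectors, of good norm $120$.

We claim that $A_2(-1)$ embeds into $(T\oplus U)\otimes\bZ_p$ for all $p$. If $e,f$ is the standard basis of $U$, then $e+f$ and $v+e-2f$ span $A_2$. This settles $p\neq3$, by \eqref{eq:A2}. Over $\bZ_3$ we have $A_2(-1)\cong\langle1\rangle\oplus\langle3\rangle$. A vector of good norm spans one of these summands, and $U\otimes\bZ_3$ represents the other.

As $\rk(T\oplus U)\geq5$, we can apply Lemma \ref{lem:signature} to $\bL_G\subseteq\bL\oplus U$ with $t'=5$ and $M=A_2(-1)$. We obtain an action on $\bM$ which fixes a copy of $A_2(-1)$ pointwise. It restricts to a faithful stable action on $\Lambda$ with $\Lambda_G=\bL_G$. We conclude by Lemma \ref{lem:long} and Theorem \ref{thm:torelli}.
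\end{proof}

\begin{corollary}\label{cor:perfect}
The commutator subgroup of any finite group of birational transformations of an IHS manifold of $OG10$ type is of type I. A finite perfect group acts faithfully and birationally on such a manifold if and only if it is of type I.
\end{corollary}

\begin{proof}
Commutators act trivially on the symplectic form and on the discriminant group.
\end{proof}

\section{From $\Co_3$ to $\PSU_6(2)$}\label{sec:general}

We now drop the stability assumption.

\begin{theorem}\label{thm:general}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item there are an IHS manifold $X$ of $OG10$ type and a homomorphism $G\to\Bir_s(X)$ whose kernel is a $2$-group;
\item the quotient of $G$ by some normal $2$-subgroup is of type I, II or III.
\end{enumerate}
\end{theorem}

We say that $G$ is \textbf{nearly} of a given type if its quotient by some normal $2$-subgroup is of that type. A kernel is a $2$-group exactly when it contains no nontrivial element of odd order, so this property is unaffected by twists.

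In \S\ref{ss:admissible} we normalise actions at the prime $2$. We pass from $\Lambda$ to $\bB$ in \S\ref{ss:toB}, and back in \S\ref{ss:toLambda}.

\subsection{Admissible actions}\label{ss:admissible}

\begin{definition}
Let $L$ be $\Lambda$ or $\bB$. An action of a finite group $G$ on $L$ is \textbf{admissible} if $L_G$ is positive definite and, for each $g\neq1$ of odd order, $L_g$ is nonzero and contains no short root.
\end{definition}

\begin{lemma}\label{lem:extremal}
Suppose that $G$ has an admissible action on $L$. Among these actions, choose one with $\rk L^G$ maximal, and then with $|\det L^G|$ minimal. Then $L_G$ contains no root of $L$, and $L^G\otimes\bZ_2$ is maximal.
\end{lemma}

\begin{proof}
Suppose that the set $R$ of roots of $L$ lying in $L_G$ is nonempty. It is a finite root system, and its Weyl group $W(R)\leq O(L)$ is normalised by $G$. Fix a system of positive roots, and let $\hat g$ be the unique element of $W(R)g$ preserving it. Then $g\mapsto\hat g$ is an action of $G$. It fixes $L^G$, and also the sum of the positive roots, which is orthogonal to no element of $R$. So its invariant lattice has larger rank, and its coinvariant lattice has no root.

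Let $g\neq1$ have odd order. If $\hat g=1$, then $g$ acts as a nontrivial element of $W(R)$. It is then a product of reflections fixing $L^g$ pointwise \cite[Theorem 1.12]{Hum}, so $L_g$ contains a root. Since $g$ is stable, this contradicts admissibility, by Lemma \ref{lem:long}. Thus the new action is admissible, against the maximality of the rank.

If $L^G\otimes\bZ_2$ were not maximal, $G$ would act on a neighbour of $L$ along $L^G$. This neighbour has the signature and discriminant form of $L$, so it is isometric to $L$. The action is admissible by \eqref{eq:neighbour}, and its invariant lattice is a proper overlattice of $L^G$. This contradicts the minimality of the determinant.
\end{proof}

By Lemma \ref{lem:extremal} and Theorem \ref{thm:torelli}, condition (1) of Theorem \ref{thm:general} holds if and only if $G$ has an admissible action on $\Lambda$.

\begin{corollary}\label{cor:rankthree}
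If $G$ acts on $\bL$ with kernel a $2$-group and $\rk\bL^G\geq3$, then $G$ is nearly of type I.
\end{corollary}

\begin{proof}
The action on $\bL\oplus U$ is admissible. An action on $\bB$ as in Lemma \ref{lem:extremal} therefore has $\rk\bB^G\geq5$. By Lemma \ref{lem:maximal}, Proposition \ref{prop:typeI} applies to its image.
\end{proof}

We will twice use the following observation. For $A\subseteq\bB$, let $\iota$ be the involution of $\bB\otimes\bQ$ which is $-1$ on $A$ and $1$ on $A^\perp$. Since $6A^\vee\subseteq A$,
\begin{equation}\label{eq:iota}
\iota\text{ preserves }\bB\otimes\bZ_p\text{ for all }p\neq3.
\end{equation}

\subsection{From the $OG10$ lattice to the Leech lattice}\label{ss:toB}
We first treat one configuration separately.

\begin{lemma}\label{lem:E6}
Let $G$ act on $\bL$ with kernel a $2$-group and $\rk\bL^G\geq2$. Suppose that $G$ preserves a sublattice $E\cong E_6(2)$ of $\bL_G$, as well as both summands of a sublattice $A_5(2)\oplus A_1(2)\subseteq E$, and that it acts on $A_5(2)$ through the Weyl group $S_6$. Then $G$ is nearly of type II.
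\end{lemma}

\begin{proof}
A sublattice $D_5(2)\subseteq E$ contains five orthogonal vectors $e_1,\dots,e_5$ of norm $8$ which are congruent modulo $2\bL$, so they belong to a frame. A minimal vector of $E$ outside $D_5(2)$ has coordinates $\pm2$ at these five indices, so its support is the octad $O$ containing them. Thus $E$ lies in the copy of $E_8(2)$ supported on $O$. Any copy of $E_8(2)$ containing $E$ is spanned over $\bQ$ by eight vectors of the frame of $e_1$, so this copy is the only one. Hence $G$ preserves it, and also the complement $A'\cong A_2(2)$ of $E$ in it.

As $O(A')/\{\pm1\}\cong S_3$, we obtain a homomorphism $G\to S_3\times S_6$. An element of odd order in its kernel fixes the eight vectors $e_i$ with $i\in O$. It is trivial, because the pointwise stabiliser of an octad in $M_{24}$ has order $16$. So the kernel is a $2$-group.

Next, $S_8$ and $W(E_6)$ are of type II. Both are subgroups of $\Sp_6(2)\leq\PSU_6(2)$, and it suffices to see that their commutator subgroups, of index $2$, fix a nonzero vector of $V_{22}$. The irreducible characters of degree at most $22$ have degrees $1,7,14,20,21$ for the alternating group on eight letters, and $1,7,15,21$ for $\Sp_6(2)$ \cite{Atlas}. So the former group has a fixed vector, and the latter has a constituent of degree $1$ or $7$. In either constituent the commutator subgroup of $W(E_6)$ has a fixed vector.

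Let $G_0$ be the kernel of $G\to S_6$. If it is a $2$-group we are done, since $S_6\leq S_8$. Otherwise a Sylow $3$-subgroup $\langle c\rangle$ of $G_0$ has order $3$. The element $c$ rotates $A'$ and fixes $E$ pointwise. It thus has cycle shape $1^63^6$ on the frame, and $\rk\bL^c=12$. Let $Y$ be the orthogonal complement of $E\oplus\bL^G$ in $\bL^c\otimes\bR$, so that $\dim Y\leq4$.

We claim that $G/G_0$ does not contain the alternating group on six letters. Suppose that it does. The normaliser of $\langle c\rangle$ surjects onto $G/G_0$ by the Frattini argument, and it acts on $Y$. No finite subgroup of $O(4,\bR)$ has this alternating group as a composition factor. So some element of order $5$ acts trivially on $Y$. It then fixes $Y$, $\bL^G$, $A_1(2)$ and $A'$, which span a space of dimension $9$. This contradicts (L1).

Hence $G/G_0$ embeds into $S_5$, $S_3\wr S_2$ or $S_2\times S_4$. The quotient of $G$ by a normal $2$-subgroup therefore embeds into $S_3\times S_5\leq S_8$, into $S_3\times(S_3\wr S_2)\leq S_3\wr S_3\leq W(E_6)$, or into $S_3\times S_3\leq S_8$.
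\end{proof}

\begin{proposition}\label{prop:necessary}
A finite group $G$ with an admissible action on $\Lambda$ is nearly of type I, II or III.
\end{proposition}

\begin{proof}
Choose the action as in Lemma \ref{lem:extremal}. By Theorems \ref{thm:torelli} and \ref{thm:stable}, we may assume that its discriminant character $\chi$ is nontrivial. Put $C=\Lambda_G$, and let $N$ be the orthogonal complement of $C$ in $\bM$.

\emph{Step 1: an action on $\bB$.} The lattice $N\otimes\bZ_2=(\Lambda^G\oplus A_2(-1))\otimes\bZ_2$ is maximal of rank at least $5$. By Lemma \ref{lem:maximal} it contains $U\otimes\bZ_2$, and there is an embedding $j_2\colon A\to N\otimes\bZ_2$.

We may assume that some vector of $j_2(A)$ has odd product with a vector of $N\otimes\bZ_2$. Indeed, otherwise $N\otimes\bZ_2=(A\otimes\bZ_2)\oplus N'$ for some $N'$. The standard basis of $U$ then projects to two vectors of $N'$ with odd product and norms divisible by $4$, and these span a copy of $U\otimes\bZ_2$. We add a primitive isotropic vector of this copy to one basis vector of $j_2(A)$.

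For odd $p$, let $j_p$ identify $A\otimes\bZ_p$ with $A_2(-1)\otimes\bZ_p\subseteq N\otimes\bZ_p$, using \eqref{eq:A2}. Lemma \ref{lem:signature} with $t'=1$ gives $C\oplus A\subseteq\bB$. Let $G$ act on $\bB\otimes\bQ$ by the given action on $C$, by $\chi$ on $A$, and trivially on $(C\oplus A)^\perp$.

This action preserves $\bB$. At $p=3$, it corresponds under $\phi_3$ to the action $g\oplus\chi(g)$ on $\Lambda\oplus A_2(-1)$, which preserves $\bM$. At $p\neq3$, the action on $C$ extended by the identity preserves $\bM\otimes\bZ_p$, hence $\bB\otimes\bZ_p$, and we use \eqref{eq:iota}. The lattice $\bB_G$ is the primitive closure of $C\oplus A$, and $\rk\bB^G=\rk\Lambda^G\geq3$.

\emph{Step 2: the roots of $\bB_G$.} Write a root as $r=c+u$ with $c\in C^\vee$ and $u\in A^\vee$. Then $u\neq0$, and $u$ has integral products with $C^\perp\subseteq\bB$. By the choice of $j_2$, not all of $\frac12A$ has this property. So there is a minimal vector $a_1\in A$, independent of $r$, such that the $2$-primary part of $u+A$ is $0$ or $a_1/2$. Let $a_2\in A$ have norm $12$ and be orthogonal to $a_1$. Then $(a_1+a_2)/2\in A$.

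The nonzero vectors of $A^\vee$ of norm at most $2$ are the images under $O(A)$ of $a_2/6$, $a_1/2$ and $a_2/3$. Their norms are $1/3$, $1$ and $4/3$. If $u^2=4/3$, then $3c\in C$ has norm $6$, and considering $\phi_3^{-1}(r)$ shows that $c$ has integral products with $\Lambda\otimes\bZ_3$. So $3c$ would be a long root, which is excluded. Hence the roots of $\bB_G$ are the elements of $\pm P$, where $P=P_1\sqcup P_2$ and
\[P_1=\{r\mid u=a_1/2\},\qquad P_2=\{r\mid u=a_2/6\}.\]
The elements of $P$ are mutually orthogonal. Otherwise a sum or difference of two of them would be a root for which $u+A$ has odd order.

\emph{Step 3: an action on $\bL$.} For $g\in G$, the isometry $\chi(g)g$ permutes $P_1$ and $P_2$. We change the action: whenever $\chi(g)=-1$, we compose $g$ with the product of the reflections in the elements of $P$. This product commutes with $G$, so we obtain an action, which we use from now on. It permutes $P_1$ and $P_2$, and it is unchanged on $P^\perp$ and on elements of odd order.

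Let $x\in(C\oplus A)^\perp\otimes\bR$ be a general vector of negative norm. For small $\delta>0$, the invariant vector $x-\delta\sum_{r\in P}r$ lies in a chamber of which every $r\in P$ defines a wall. Let $w$ be its Weyl vector. By Lemma \ref{lem:chamber}, $G$ acts on $\bL=w^\perp/\bZ w$ with kernel a $2$-group, and
\[\rk\bL^G\geq1+m,\]
where $m$ is the number of orbits of $G$ on $P$. We regard the new coinvariant lattice of $\bB$ as a sublattice of $\bL_G$.

If $m\geq2$, we apply Corollary \ref{cor:rankthree}. If $m=0$, the twist by $\chi$ fixes $A$ pointwise and preserves a line orthogonal to $A$, so $G$ is nearly of type II.

\emph{Step 4: the case $m=1$.} Suppose that $P=P_1$, and let $r\in P$. Then $r'=a_1-r$ lies in $P$. A third element would be orthogonal to $r+r'=a_1$, so $P=\{r,r'\}$. The group acts on $a=r-r'$ by a nontrivial character $\theta$, and on $a_2$ by $\chi$. As $a\equiv a_1\equiv a_2\bmod2\bB$, the vectors $a$ and $(a+a_2)/2$ span an invariant copy of $A_2(2)$ in $\bL_G$. The twist by $\theta$ fixes $a$ and acts by scalars on $\bL^G$. So $G$ is nearly of type III.

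Suppose finally that $P=P_2=\{r_1,\dots,r_k\}$. The vector $b=a_2-\sum r_i$ is orthogonal to $P$ and to $a_1$. It lies in a positive definite lattice and has norm $12-2k$. The group acts on $a_1$ and $b$ by $\chi$, so both are orthogonal to $w$. Hence $k=\pm w.a_2\equiv w.a_1=0\bmod2$, and $k\in\{2,4,6\}$.

If $k=2$ or $k=4$, then $b$, respectively $a_1+b$, is a vector of norm $8$ in $\bL^\chi$. So $G$ preserves its frame, and the resulting homomorphism $G\to M_{24}$ has kernel a $2$-group. Each orbit on the indices contributes at most $1$ to $\rk\bL^G\geq2$, and the index of this vector is an orbit contributing $0$. Thus there are at least three orbits. Corollary \ref{cor:rankthree} applies to the permutation action $G\to M_{24}\leq\Co_0$.

If $k=6$, then $a_2=\sum r_i$. The vectors $r_i-r_j$ and $a_1$ span $A_5(2)\oplus A_1(2)$. Together with $\frac12(a_1+r_1+r_2+r_3-r_4-r_5-r_6)\in\bB$, they span an invariant copy of $E_6(2)$ in $\bL_G$. Lemma \ref{lem:E6} applies.
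\end{proof}

\subsection{From the Leech lattice to the $OG10$ lattice}\label{ss:toLambda}

\begin{lemma}\label{lem:back}
Suppose that $G$ acts admissibly on $\bB$, that it acts by scalars on a sublattice $A\cong A_2(2)$, and that $\rk(\bB^G\cap A^\perp)\geq3$. Then $G$ has an admissible action on $\Lambda$.
\end{lemma}

\begin{proof}
Let $N$ be the primitive closure of $A+\bB^G$ and let $C=N^\perp$. Then $\rk N\geq5$ and $C$ is positive definite. For $g\in G$, let $g_C$ be the rational isometry equal to $g$ on $C$ and to the identity on $C^\perp$. It is $g$ or $\iota g$, so it preserves $\bB\otimes\bZ_p$ for $p\neq3$, by \eqref{eq:iota}.

Replace $\bB$ by successive neighbours along $N$ until $N\otimes\bZ_2$ is maximal, replacing $N$ and $C$ by their primitive closures each time. The completions at odd primes do not change, and $g_C$ still preserves the completion at $2$. By \eqref{eq:neighbour}, the coinvariant lattices of the elements of odd order do not change.

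Lemma \ref{lem:maximal} embeds $A_2(-1)$ into $N\otimes\bZ_2$. For odd $p$, we identify $A_2(-1)\otimes\bZ_p$ with $A\otimes\bZ_p$. Lemma \ref{lem:signature} with $t'=5$ gives $C\oplus A_2(-1)\subseteq\bM$, and hence a primitive embedding $C\subseteq\Lambda$.

Let $G$ act on $\Lambda\otimes\bQ$ by the given action on $C$ and trivially on $C^\perp$. For $p\neq3$ this preserves $\Lambda\otimes\bZ_p$, because $g_C$ preserves $\bB\otimes\bZ_p$. For $p=3$, the isometry $\phi_3$ identifies $\Lambda\otimes\bZ_3$ with $A^\perp\subseteq\bB\otimes\bZ_3$, on which $g_C=g$. So $G$ acts on $\Lambda$, with $\Lambda_G=C$. The action is admissible, since $\Lambda_g=\bB_g$ for $g$ of odd order.
\end{proof}

\begin{proposition}\label{prop:sufficient}
A group $G$ of type II or III has an admissible action on $\Lambda$.
\end{proposition}

\begin{proof}
In type II, twist the action on $\bL$ by the character of the invariant line, and extend it trivially to $U$. Then Lemma \ref{lem:back} applies.

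In type III, twist by the character $\theta$ of the given plane. Then $G$ fixes this plane pointwise. It acts by $\theta$ on a minimal vector $a\in A$, and by some character $\chi$ on a vector $a_2\in A$ of norm $12$ orthogonal to $a$. Choose a basis $w,r$ of $U$ with $w^2=0$, $r^2=2$ and $w.r=-1$. Then $r'=r+a+2w$ is a root orthogonal to $r$.

If $\theta(g)=1$, extend $g$ trivially to $U$. If $\theta(g)=-1$, let $g$ act on $\bB$ by
\[w\mapsto w,\qquad r\mapsto r',\qquad x\mapsto gx+(gx.a)w\quad(x\in\bL).\]
This isometry exchanges $r$ and $r'$, and it agrees with $g$ on $a^\perp\subseteq\bL$. Since $w$, $r$, $r'$ and $a^\perp$ span $\bB\otimes\bQ$, we obtain an action of $G$. It commutes with the product of the reflections in $r$ and $r'$, and we compose $g$ with this product whenever $\chi(g)=-1$.

The resulting action is by $\chi$ on $r+r'$ and on $a_2$. The vectors $r+r'$ and $(r+r'+a_2)/2$ span a copy of $A_2(2)$ in $\bB$. The given plane and the vector $2w+r+r'$, of norm $-4$, are invariant and orthogonal to this copy. Elements of odd order act as they did on $\bL$ and trivially on $U$. So the action is admissible and Lemma \ref{lem:back} applies.
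\end{proof}

\subsection{Results and comments}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We saw in \S\ref{ss:admissible} that (1) is equivalent to the existence of an admissible action on $\Lambda$. So (1) implies (2) by Proposition \ref{prop:necessary}. Conversely, groups of type I satisfy (1) by Theorem \ref{thm:stable}, and groups of type II or III do so by Proposition \ref{prop:sufficient}. If the quotient of $G$ by a normal $2$-subgroup satisfies (1), then so does $G$.
\end{proof}

The word ``faithful'' cannot be substituted in Theorem \ref{thm:general} for all groups.

\begin{example}\label{ex:two}
The pointwise stabiliser of three vectors $e_1,e_2,e_3$ of a frame is $2^9{:}M_{21}$. It fixes the copy of $A_2(2)$ spanned by the $(e_i-e_j)/2$, as well as $e_1+e_2+e_3$, so it is of type II. Its order is divisible by $2^{15}$, whereas $2^{11}\nmid|\Co_3|$. By Theorem \ref{thm:stable}, it embeds into no $\Bir_s(X)$.
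\end{example}

A weaker necessary condition does hold without passing to a quotient.

\begin{proposition}\label{prop:co0}
Let $X$ be an IHS manifold of $OG10$ type. Every finite group $G\leq\Bir_s(X)$ embeds into $\Co_0$, and it has a subgroup of type I and index at most $2$.
\end{proposition}

\begin{proof}
The kernel $K$ of the discriminant character $\chi$ is of type I, so we may assume $K\neq G$. Extend the action to $\bM$ by letting $G\setminus K$ exchange the two simple roots of $A_2(-1)$. Then $\bM^G$ has signature $(s,4)$ for some $s$. Lemma \ref{lem:signature}, with $C=\bM_G$, $t'=0$ and $M=0$, gives an action of $G$ on $\bB$ with $\bB_K=\Lambda_K$. By Lemma \ref{lem:chamber}, there is a chamber $D$ such that $\pi_D$ is injective on $K$ and $\pi_D(K)$ fixes a nonzero vector. If $\pi_D$ is not injective on $G$, then $G\cong\bZ/2\bZ\times K\cong\{\pm1\}\times\pi_D(K)\leq\Co_0$.
\end{proof}

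\end{document}
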